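\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{cite}
\usepackage{enumitem}
\setlist[enumerate]{label={\textnormal{(\roman*)}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\CRTW}{CRT_W}
\newcommand{\circular}[1]{\langle{#1}\rangle}

\title{A Direct Construction of Circular Threshold Words over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The \emph{weak circular repetition threshold} $\CRTW(n)$ is the infimum of the exponents that can be avoided by arbitrarily long circular words on $n$ letters. Mol and Rampersad proved that for every $n\geq 45$ it equals the ordinary repetition threshold $\RT(n)=n/(n-1)$. Their proof builds on Carpi's work on Dejean's conjecture. We give a short proof that writes the circular words down explicitly and checks them by hand. It uses no earlier result, not even Dejean's conjecture, which it reproves for these alphabets.
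\end{abstract}

\section{Introduction}

A word $w=w_1\cdots w_k$ has \emph{period} $q\geq 1$ if $w_i=w_{i+q}$ whenever $1\leq i\leq k-q$. Its \emph{exponent} is its length divided by its least period. A word is \emph{$r$-free} if all of its factors have exponent less than $r$, and \emph{$r^+$-free} if they all have exponent at most $r$. The \emph{repetition threshold} is
\[
\RT(n)=\inf\{r>1\colon \text{$r$-free words on $n$ letters can be arbitrarily long}\}.
\]
Dejean~\cite{Dejean} conjectured that $\RT(n)=n/(n-1)$ for $n\geq 5$. Carpi~\cite{Carpi} proved this for $n\geq 33$. After contributions by several authors, the remaining cases were completed by Currie and Rampersad~\cite{CR} and by Rao~\cite{Rao}.

The \emph{circular word} $\circular{w}$ consists of the words $vu$ with $w=uv$. It is called $r$-free, or $r^+$-free, if all of these words are. Replacing words by circular words in the definition of $\RT(n)$ gives the \emph{weak circular repetition threshold} $\CRTW(n)$, and clearly $\RT(n)\leq\CRTW(n)$. Asking for circular words of all large lengths, or of all lengths, gives the \emph{intermediate} and \emph{strong} thresholds. The strong threshold is known for every $n$; see~\cite{Gorbunova,CMR}. Currie, Mol, and Rampersad~\cite{CMR} conjectured that the other two equal $\RT(n)$ for all $n\geq 4$. Our subject is the following partial confirmation.

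\begin{theorem}[Mol and Rampersad~\cite{MR}]\label{main}
If $n\geq 45$, then $\CRTW(n)=\RT(n)=n/(n-1)$.
\end{theorem}

The proof in~\cite{MR} passes through Pansiot's binary encoding~\cite{Pansiot} and Carpi's theory of stabilizing words and kernel repetitions, which it adapts to circular words. It then closes up a circle by joining two differently marked halves, with the help of an automatic theorem prover and a correction of letter counts. More recently, Tunev~\cite{Tunev} has described other constructions of circular threshold words, which are checked by computer for individual alphabet sizes.

The proof below needs none of these tools. We concatenate copies of one explicit word $Z$, renaming the letters of each copy by a product of disjoint $4$-cycles. Because we work with the letters themselves, short repetitions can be excluded by inspection. We then choose the renamings periodically, so the circle closes by itself and there is no junction to analyse.

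The design owes much to Carpi~\cite{Carpi}. The word $Z$, the $4$-cycles, and the parameters $\ell$ and $m$ are modelled on the words that his morphism encodes. Playing powers of $4$ against powers of $3$ is also his idea, and our sequence $\delta$ is a periodic truncation of the binary word he uses for that purpose. The conditions in Lemma~\ref{gaps} go back to Pansiot~\cite{Pansiot}, and the arrangement in rows resembles the cylindric representation of Shur and Gorbunova~\cite{SG}. What we add is the direct verification and the periodic choice of renamings.

In Section~\ref{Reduction}, we define a family of infinite words in which every repetition of exponent above $n/(n-1)$ has period divisible by $|Z|$. In Section~\ref{Construction}, we select periodic members of this family and prove Theorem~\ref{main}. We end with some comments on the scope of the method.

\section{Reduction to periods divisible by the block length}\label{Reduction}

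In this section, fix $n\geq 9$ and put
\[
\ell=\lfloor n/2\rfloor,\qquad m=\lfloor (n-3)/6\rfloor,\qquad T=(n-1)(\ell+1).
\]
Our $n$ letters are $a_0,\dots,a_\ell$ and $b_0,\dots,b_{n-\ell-2}$. The subscripts of the $a$'s are read modulo $\ell+1$. The \emph{row} $R_r$ is the word of length $n-1$ that begins
\[
a_{-r}\,b_0\,a_{1-r}\,b_1\,a_{2-r}\,b_2\cdots.
\]
That is, with \emph{columns} numbered $0,\dots,n-2$, column $2i$ holds $a_{i-r}$ and column $2i+1$ holds $b_i$. Let $Z=R_1R_2\cdots R_{\ell+1}$, a word of length $T$, and let
\[
z=z_0z_1z_2\cdots=ZZZ\cdots=R_1R_2R_3\cdots.
\]
Each row contains every $b_i$, together with $\ell$ of the $a$'s. Since $a_{\ell-r}=a_{-(r+1)}$, the $a$'s run through $z$ in cyclic order, even across the ends of rows. For example, when $n=10$ the rows of $Z$ are
\[
\begin{array}{ccccccccc}
a_5&b_0&a_0&b_1&a_1&b_2&a_2&b_3&a_3\\
a_4&b_0&a_5&b_1&a_0&b_2&a_1&b_3&a_2\\
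a_3&b_0&a_4&b_1&a_5&b_2&a_0&b_3&a_1\\
a_2&b_0&a_3&b_1&a_4&b_2&a_5&b_3&a_0\\
a_1&b_0&a_2&b_1&a_3&b_2&a_4&b_3&a_5\\
a_0&b_0&a_1&b_1&a_2&b_2&a_3&b_3&a_4
\end{array}
\]

For $1\leq j\leq m$, put $u=3j-2$ and let $\rho_j$ be the $4$-cycle
\[
a_u\mapsto a_{u+1}\mapsto b_{u+1}\mapsto b_u\mapsto a_u.
\]
Let $Q_j$ be the set of these four letters. The sets $Q_j$ are disjoint, so the $\rho_j$ commute. A letter lying in no $Q_j$ is called \emph{fixed}. Since $3m\leq n-\ell-2\leq\ell$, the letters $a_{3j}$ and $b_{3j}$ with $0\leq j\leq m$ are fixed, and so is the last letter $b_{n-\ell-2}$.

A \emph{schedule} is a list of integer sequences $c_1,\dots,c_m$ such that
\[
c_j(t+1)-c_j(t)\in\{0,1\}\quad\text{for all $j$ and all $t\geq 0$.}
\]
Given a schedule, define $g_t=\rho_1^{c_1(t)}\cdots\rho_m^{c_m(t)}$ and
\[
x=x_0x_1x_2\cdots=g_0(Z)\,g_1(Z)\,g_2(Z)\cdots,
\]
where the permutations act letter by letter. We call $g_t(Z)$ \emph{block} $t$. The positions of $x$ inherit their rows and columns from $z$, and we say that $x_p$ \emph{lies over} $z_p$. The two lemmas of this section hold for every schedule.

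The \emph{gap} of a position is the distance to the next occurrence of the same letter.

\begin{lemma}\label{gaps}
In $x$, every gap is at least $n-1$, and adjacent positions have different gaps.
\end{lemma}

\begin{proof}
First consider $z$. Each $b_i$ stays in its column, so it has gap $n-1$. Each $a_i$ moves two columns to the right in the next row, so it has gap $n+1$. The exception is the last $a$ of a row, in column $2\ell-2$, which skips a row and returns in column $0$, with gap $2n-2\ell$. Thus the gaps along each row read
\[
n+1,\ n-1,\ n+1,\ n-1,\ \dots,\ n+1,\ n-1,
\]
followed by a single $n$ if $n$ is even. So the statement holds for $z$.

Fixed letters have the same positions in $x$ as in $z$, and each block of $x$ is a renaming of $Z$. With $u=3j-2$, the letters of $Q_j$ appear as
\begin{align*}
a_u\,b_u\,a_{u+1}\,b_{u+1}&\quad\text{in columns $2u,\dots,2u+3$ of the last row of $Z$, and}\\
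b_u\,a_u\,b_{u+1}\,a_{u+1}&\quad\text{in columns $2u+1,\dots,2u+4$ of the first row of $Z$.}
\end{align*}
Hence the only gaps that can differ from those of $z$ belong to these four positions in the last row of a block $t$ with $c_j(t+1)=c_j(t)+1$. In that case, after renaming by $g_t^{-1}$, columns $2u+1,\dots,2u+4$ of the next row read
\[
\rho_j(b_u\,a_u\,b_{u+1}\,a_{u+1})=a_u\,a_{u+1}\,b_u\,b_{u+1}.
\]
So the four gaps become $n,\ n+1,\ n-1,\ n$. Just before them is the fixed letter $b_{3j-3}$, with gap $n-1$. Just after them is the fixed letter $a_{3j}$, whose gap is $n+1$ because its column $6j$ is less than $n-2$. Adjacent gaps therefore remain different.
\end{proof}

\begin{lemma}\label{sync}
Suppose that a word $y$ of length $e$ occurs in $x$ at positions $p$ and $p+q$, where $q>0$.
\begin{enumerate}
\item If $e\leq 3$, then $q\geq e(n-1)$.
\item If $e\geq 4$, then $T$ divides $q$.
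\end{enumerate}
\end{lemma}

\begin{proof}
If $e\geq 1$, then $q$ is a sum of gaps, so $q\geq n-1$. If $e\geq 2$, then $q\geq 2(n-1)$, since otherwise $q$ would be the gap of both $p$ and $p+1$. From now on, assume that $e\geq 3$.

Write $\alpha\sim\beta$ if the letters $\alpha$ and $\beta$ are equal or belong to the same $Q_j$. Equal letters of $x$ lie over equivalent letters of $z$. Modulo $\ell+1$, we have
\begin{align}
a_i\sim a_{i'}\ &\Longrightarrow\ i'-i\equiv 0\text{ or }\pm1,\label{one}\\
a_i\sim a_{i'}\text{ and }a_{i+1}\sim a_{i'+1}\ &\Longrightarrow\ i'\equiv i,\label{two}
\end{align}
where (\ref{two}) holds because each $a_{3j}$ is fixed.

We claim that either $n-1$ divides $q$, or else $e=3$ and each occurrence of $y$ lies within a row and starts in an even column. If $y$ contains a fixed letter $b_i$, then $n-1$ divides $q$, because that letter occurs in only one column. So suppose that it does not. A factor of length at least $3$ that meets two rows contains $b_0$ or $b_{n-\ell-2}$, so each occurrence of $y$ lies within a row.

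Unless the second alternative of the claim holds, one occurrence now covers two successive odd columns. As neither holds a fixed letter, they hold letters $\alpha,\beta$ lying over $b_u,b_{u+1}$, where $u=3j-2$ for some $j$. Every $g_t$ commutes with $\rho_j$, so $\alpha=\rho_j(\beta)$. In the other occurrence, $\alpha$ and $\beta$ are again two columns apart, so they lie over either $b_u,b_{u+1}$ or $a_u,a_{u+1}$. The latter would give $\beta=\rho_j(\alpha)$, which is impossible for a $4$-cycle. Hence the columns agree, and the claim is proved.

\smallskip\noindent
\textbf{Case 1:} $q=d(n-1)$, where $d\geq 2$.

\noindent
A letter lying over $a_i$ in the first occurrence lies over $a_{i-d}$ in the second. If $e\geq 4$, then the first occurrence covers two successive $a$'s of $z$, so (\ref{two}) shows that $\ell+1$ divides $d$. That is, $T$ divides $q$. If $e=3$, then it covers at least one $a$, so (\ref{one}) gives $d\geq\ell\geq 4$.

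\smallskip\noindent
\textbf{Case 2:} $e=3$, and the occurrences lie over $a_{i-r}\,b_i\,a_{i+1-r}$ in row $r$ and $a_{i'-r'}\,b_{i'}\,a_{i'+1-r'}$ in row $r'$.

\noindent
Here $q=(r'-r)(n-1)+2(i'-i)$. Since $b_i\sim b_{i'}$, we have $|i'-i|\leq 1$. Together with $q\geq 2(n-1)$, this gives $r'-r\geq 2$. By (\ref{two}), we also have $r'-r\equiv i'-i\pmod{\ell+1}$, so $r'-r\geq\ell\geq 4$. Therefore $q\geq 4(n-1)-2\geq 3(n-1)$.
\end{proof}

\section{Constructing the circular words from a periodic schedule}\label{Construction}

In this section, fix $n\geq 45$ and put $h=\lceil m/2\rceil$. Then $h\geq 4$, so
\begin{equation}\label{size}
n-1\leq 6m+7\leq 12h+7\leq 4^{h-1}.
\end{equation}
Let $k\geq 1$ and $N=4^h3^k$. Define a sequence $\delta$ of period $3^k$ by
\[
\delta(t)=\begin{cases}
1,&\text{if $t\equiv 3^i\pmod{3^{i+1}}$ for some $i$ with $0\leq i<k$;}\\
0,&\text{otherwise.}
\end{cases}
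\]
We use the schedule
\begin{align*}
c_1(t)&=\delta(0)+\dots+\delta(t-1),\\
c_j(t)&=t&&\text{for even $j$,}\\
c_{2i+1}(t)&=\lfloor t/4^i\rfloor&&\text{for $1\leq i<h$.}
\end{align*}
For every $j$ and $t$, we have $c_j(t+N)\equiv c_j(t)\pmod 4$. Hence $x=WWW\cdots$, where
\[
W=g_0(Z)\,g_1(Z)\cdots g_{N-1}(Z).
\]

\begin{proposition}\label{circle}
The circular word $\circular{W}$, which has length $4^h3^kT$, is $n/(n-1)^+$-free.
\end{proposition}

\begin{proof}
Suppose not. Then $x$ has a factor with period $q$ and length $q+e\leq NT$, where $q<e(n-1)$. So there is an interval $I$ of $e$ positions such that $x_p=x_{p+q}$ for all $p\in I$. By Lemma~\ref{sync}, we have $q=sT$ for an integer $s$. Thus
\[
0<s<N\qquad\text{and}\qquad e>s(\ell+1).
\]
In every row, columns $6j-3$ and $6j-1$ lie over letters of $Q_j$; call them the \emph{$j$-columns}. Since $z_{p+q}=z_p$ and $\rho_j$ is a $4$-cycle on $Q_j$,
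\begin{equation}\label{key}
c_j(t+s)\equiv c_j(t)\pmod 4\quad\text{if $I$ meets a $j$-column in block $t$.}
\end{equation}
We apply this to the three kinds of sequence in the schedule in turn.

First, we show that $4$ divides $s$. The $j$-columns with $j$ even are columns $9,11,21,23,\dots$, and the last of them is at least $6m-7\geq n-15$. So successive positions in these columns are at most $(n-1)+9-(n-15)=23$ apart. Since $e\geq\ell+2\geq 24$, the interval $I$ contains one of them, and (\ref{key}) gives $s\equiv 0\pmod 4$.

Next, we show that $4^h$ divides $s$. We now know that $e>4(\ell+1)>n-1$, so $I$ meets every column. If $4^i$ divides $s$ and $1\leq i<h$, then
\[
c_{2i+1}(t+s)-c_{2i+1}(t)=s/4^i\quad\text{for all $t$,}
\]
so (\ref{key}) shows that $4^{i+1}$ divides $s$. By induction, $4^h$ divides $s$.

Finally, let $3^\nu$ be the largest power of $3$ dividing $s$. Then $4^h3^\nu\leq s<N$, so $\nu<k$. By (\ref{size}),
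\[
e>4^h3^\nu(\ell+1)\geq 4\cdot 3^\nu T\geq(3^{\nu+1}+1)T.
\]
Hence $I$ contains positions $p,p+T,\dots,p+3^{\nu+1}T$ in a $1$-column. So the congruence (\ref{key}) holds for $j=1$ and $3^{\nu+1}+1$ consecutive values of $t$. Taking differences, we find that $\delta(t+s)=\delta(t)$ for $3^{\nu+1}$ consecutive values of $t$. One of these values satisfies $t\equiv s\pmod{3^{\nu+1}}$. For this value, $t$ and $t+s$ are congruent modulo $3^{\nu+1}$ to $3^\nu$ and $2\cdot 3^\nu$, in some order. But $\delta$ equals $1$ on the first of these residue classes and $0$ on the second, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $k$ is arbitrary, Proposition~\ref{circle} gives
\[
\RT(n)\leq\CRTW(n)\leq n/(n-1).
\]
For the lower bound, we recall the standard argument. Take any word of length $n+2$ on $n$ letters. If two equal letters are at most $n-1$ apart, then they bound a factor of exponent at least $n/(n-1)$. Otherwise, any $n$ consecutive letters are distinct, so the word has period $n$ and exponent at least $(n+2)/n\geq n/(n-1)$. Hence $\RT(n)\geq n/(n-1)$.
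\end{proof}

\section{Conclusion}

The bound $n\geq 45$ was used only in arranging the schedule, and a different arrangement also covers $39\leq n\leq 44$. There $m=6$. Put $h=4$, keep $c_1$, and take
\[
c_2(t)=c_5(t)=t,\quad c_3(t)=\lfloor t/4\rfloor,\quad c_4(t)=\lfloor t/16\rfloor,\quad c_6(t)=\lfloor t/64\rfloor.
\]
The first step in the proof of Proposition~\ref{circle} now uses columns $9,11,27,29$, in which successive positions are at most $n-21\leq\ell+2$ apart. The second step uses $c_3,c_4,c_6$. The third is unchanged, since $n-1\leq 4^{h-1}$. Thus $\CRTW(n)=n/(n-1)$ for all $n\geq 39$.

The lengths of our circular words form a geometric progression, whereas those in~\cite{MR} form an arithmetic progression. This makes no difference to the weak threshold, but neither family determines the intermediate one. A natural next question is whether rows can be altered locally so as to reach every sufficiently large length.

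\end{document}
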